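# Sharp rates of memory loss for null recurrent Markov chains from tail bounds alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider an aperiodic recurrent renewal chain whose return time has tail $z_n$. Chevyrev and Korepanov proved that for $\alpha\in(0,1)$ a time shift $\ell$ is forgotten at the sharp rate $(\ell/n)^\alpha$, provided that $z_n\asymp n^{-\alpha}$ and the return probabilities satisfy a smoothness condition. We remove the smoothness condition and obtain the sharp rate uniformly across $\alpha=1$. We also determine the optimal rate when only $z_n\lesssim n^{-\alpha}$ is known. For $0<\alpha\le1$ it is $\min\{1,\ell n^{-\alpha/(2-\alpha)}\}$. Hence the bound $n^{-\alpha}$ for a unit shift, which is classical for $\alpha>1$, holds at $\alpha=1$ and fails for every $\alpha\in(0,1)$. This answers two questions of Chevyrev and Korepanov.

## 1. Introduction

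### 1.1 Setting

Let $X$ be a random variable on $\{1,2,\dots\}$ with law $p$. Put
$$z_n=\mathbb P(X>n),\qquad m(n)=\sum_{k=0}^{n-1}z_k,\qquad a(n)=\sum_{k\le n}kp_k=m(n)-nz_n .$$
Let $P$ be the transition operator of the chain that moves from $j$ to $j+1$ with probability $z_{j+1}/z_j$, and to $0$ otherwise. Its return time to $0$ has law $p$, and it is null recurrent exactly when $\mathbb EX=\infty$. We study
$$b_\ell(n)=\|P^{n+\ell}\delta_0-P^n\delta_0\|_{\rm TV},$$
where the total variation norm is the $l^1$ norm. This quantity controls memory loss for general Harris chains (see [CK, §3] and Section 8).

As in [CK], aperiodicity is quantified by constants $c_\#>0$ and $N_\#\ge1$ such that
$$\gcd\{k\le N_\#:p_k\ge c_\#\}=1.\tag{Ap}$$
We write $u_n=P^n\delta_0(0)$ for the renewal sequence, with $u_n=0$ for $n<0$. "RV" means regularly varying.

### 1.2 Previous results

For $\alpha>1$ it is standard that $z_n\lesssim n^{-\alpha}$ implies $b_\ell(n)\lesssim\ell n^{-\alpha}$; see [CK, Appendix A]. In the null recurrent case, the best results we know of are those of Chevyrev and Korepanov [CK]. Let $\rho$ be RV with index $-\alpha\in(-1,0)$.

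1. If $z_n\asymp\rho(n)$ and $\alpha>1/2$, then $b_\ell(n)\lesssim n\rho(n)^2/(\ell\rho(\ell)^2)$ [CK, Theorem 2.10].
2. If $z_n\asymp\rho(n)$ and
$$\sum_{k>n}|p_k-p_{k+1}|\lesssim \rho(n)/n,\tag{1.1}$$
then $b_\ell(n)\lesssim\rho(n)/\rho(\ell)$ [CK, Theorem 2.10]. This is their main result.
3. If only $z_n\le\rho(n)$, then $b_\ell(n)\lesssim\ell^{2/3}\rho(n)^{1/3}$. The same bound holds for $\alpha=1$ in a restricted range of $\ell$ [CK, Theorem 2.6].
4. If $u_n$ is non-increasing, there is an exact formula for $b_\ell(n)$ [CK, Theorem 2.8].

They ask whether $z_n\lesssim n^{-\alpha}$ implies $b_1(n)\lesssim n^{-\alpha}$ for $\alpha\le1$ [CK, Remark 2.5]. They also ask whether the bound in item 3 can be improved without further assumptions [CK, Remark 2.7].

Korepanov and Wei [KW] recently adapted the monotonicity method of item 4 to intermittent interval maps, on small parameter intervals checked by rigorous numerics. They point out that this is the only method of [CK] that gives sharp rates uniformly across $\alpha=1$. We do not treat interval maps here.

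### 1.3 New results

Our first theorem assumes neither regular variation nor any smoothness of $p$. Its hypothesis is a condition of Feller type: for some $\theta\in(0,1]$ and $n_0\ge1$,
$$a(n)\ge\theta\, m(n)\qquad\text{for all }n\ge n_0.\tag{F}$$
Define
$$\Phi(n)=\frac n{m(n)},\qquad V_\ell=\sum_{k\in\mathbb Z}|u_{k+\ell}-u_k|,\qquad \bar z(n)=\frac1{n^2}\sum_{j=1}^n jz_j\log\frac{en}j .$$

**Theorem A.** Assume (Ap) and (F). There is a constant $C$, depending only on $c_\#,N_\#,\theta,n_0$, such that for all $1\le\ell\le n$,
$$\Phi(\ell)\le V_\ell\le C\,\Phi(\ell),\qquad z_{2n}\Phi(\ell)\le b_\ell(n)\le C\,\bar z(n)\Phi(\ell).$$

**Corollary B.** Assume (Ap), and let $1\le\ell\le n$.

(i) If $z_n\asymp\rho(n)$, where $\rho$ is RV with index $-\alpha\in(-2,0)$, then $b_\ell(n)\asymp\rho(n)\,\ell/m(\ell)$. In particular, for every $\alpha\in(0,1)$ and without (1.1),
$$b_\ell(n)\asymp\frac{\rho(n)}{\rho(\ell)}.$$

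(ii) If $C^{-1}k^{-\alpha}\le z_k\le Ck^{-\alpha}$ for all $k\ge1$, with $\alpha\in[\delta,2-\delta]$ and $\delta>0$, then
$$b_\ell(n)\asymp\frac{\ell}{n^\alpha\sum_{k=1}^\ell k^{-\alpha}}.$$
The constants depend only on $C,\delta,c_\#,N_\#$, so they are uniform across $\alpha=1$.

(iii) If $z_k\le C/k$ for all $k\ge1$, then $V_1<\infty$ and $b_\ell(n)\lesssim\ell/n$, with a constant depending only on $C,c_\#,N_\#$. The bound $\ell/n$ is optimal over this class.

(iv) If $z_n$ is RV with index in $[-1,0)$ and $\mathbb EX=\infty$, then for each fixed $\ell$,
$$\lim_{n\to\infty}b_\ell(n)/z_n=V_\ell\in(0,\infty).$$

Our second theorem assumes only an upper bound on the tail.

**Theorem C.** Let $\rho:[1,\infty)\to(0,\infty)$ be non-increasing, tend to $0$, and be RV with index $-\alpha$, where $0\le\alpha<1$. Put
$$N_\rho(n)=\min\{N\in\{1,2,\dots\}:N^2\rho(N)\rho(n)\ge1\}.$$

(i) If (Ap) holds and $z_k\le\rho(k)$ for all $k\ge1$, then for all $n,\ell\ge1$,
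$$b_\ell(n)\le C\min\{1,\ell/N_\rho(n)\},\qquad C=C(\rho,c_\#,N_\#).$$

(ii) There is $c=c(\rho)>0$ such that, for all large $n$ and all $1\le\ell\le n$, some null recurrent chain with $p_1\ge\frac12$ and $z\le\rho$ satisfies
$$b_\ell(n)\ge c\min\{1,\ell/N_\rho(n)\}.$$

(iii) Every fixed null recurrent chain as in (i) satisfies $b_1(n)=o(1/N_\rho(n))$. Conversely, for every positive sequence $\eta_n\to0$ there is a single null recurrent chain with $p_1\ge\frac12$ and $z\le\rho$ such that $b_1(n)\ge\eta_n/N_\rho(n)$ for infinitely many $n$.

For $\rho(n)=Cn^{-\alpha}$ we have $N_\rho(n)\asymp n^{\alpha/(2-\alpha)}$. Since $\alpha/(2-\alpha)<\alpha$ on $(0,1)$, the first question of [CK] has a negative answer for every $\alpha\in(0,1)$. By Corollary B(iii), the answer is positive for $\alpha=1$. For power tails, the bounds on $b_1(n)$ compare as follows.

| Hypothesis | [CK], without (1.1) or monotonicity | This paper (optimal) |
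|---|---|---|
| $z_n\asymp n^{-\alpha}$, $0<\alpha<1$ | $n^{-\max\{\alpha/3,\,2\alpha-1\}}$ | $n^{-\alpha}$ |
| $z_n\lesssim n^{-\alpha}$, $0<\alpha<1$ | $n^{-\alpha/3}$ | $n^{-\alpha/(2-\alpha)}$ |
| $z_n\lesssim n^{-1}$ | $n^{-1/3}$ | $n^{-1}$ |

If $z\le\rho$, where $\rho$ has index $-1$ and $n\rho(n)$ is unbounded, Proposition 4.1 gives $b_1(n)\le n^{-1+o(1)}$. We do not determine the optimal slowly varying factor in that case.

Theorem A also bears on the problem of de Bruijn, Erdős and Kingman, who asked whether $V_1<\infty$ for every aperiodic recurrent renewal sequence. This holds when $\mathbb EX<\infty$ [EFP]. Ibragimov showed that it fails in general. Gomilko and Tomilov [GT], who give the history, showed that it can fail under essentially any moment condition weaker than $\mathbb EX<\infty$. By Theorem A it holds under (F), and in particular whenever $z_n=O(1/n)$.

### 1.4 Method

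The proof of the main result of [CK] bounds $u_{n+\ell}-u_n$ pointwise, and this is where (1.1) enters. Since $b_\ell(n)$ is monotone in $n$, we can average over $n$, so $l^1$ bounds on the increments suffice. These come from Proposition 3.3, which bounds the inverse of $1-p$ in $l^1$ on each dyadic frequency band, for every aperiodic $p$.

Several ingredients are classical.

- Lemma 3.2 combines the standard Poisson smoothing estimate with the semigroup proof of Landau's inequality [KR].
- Smooth frequency cutoffs are standard in quantified Katznelson–Tzafriri theorems; see [S].
- Differentiating a reciprocal generating function is a standard device in renewal theory; compare [CNW].
- The phase cancellation in Lemma 7.1 is the mechanism behind the counterexamples of Croft, Hawkes and Gomilko–Tomilov; see [GT].

We use Karamata's theorem and Potter's bounds [BGT, §1.5] freely.

## 2. Preliminaries

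We have $P^n\delta_0(j)=u_{n-j}z_j$. Therefore
$$\sum_{j=0}^nu_{n-j}z_j=1,\tag{2.1}$$
$$b_\ell(n)=\sum_{k=-\ell}^n|u_{k+\ell}-u_k|\,z_{n-k}.\tag{2.2}$$
Since $P$ contracts total variation, $b_\ell(n)$ is non-increasing in $n$. By the triangle inequality, $b_\ell(n)\le\ell\, b_1(n)$.

Both $m$ and $\Phi$ are non-decreasing, $1\le m(n)\le n$, and $nz_n\le m(n)$. Let $U(n)=\sum_{k<n}u_k$. Summing (2.1) over the times $0,\dots,n-1$, and then over $0,\dots,2n-2$, gives Erickson's bounds [E]:
$$\Phi(n)\le U(n)\le2\Phi(n).\tag{2.3}$$
Keep only the terms $k<0$ in the definition of $V_\ell$ and in (2.2). For every $p$ and $\ell\le n$ this gives
$$V_\ell\ge\Phi(\ell),\qquad b_\ell(n)\ge z_{2n}\Phi(\ell).\tag{2.4}$$
These are the lower bounds in Theorem A.

We work in the commutative Banach algebra $l^1(\mathbb Z)$, with norm $\|\cdot\|$. **Products of sequences are convolutions.** The unit is $1=\delta_0$, and $\hat f(x)=\sum_kf(k)e^{ikx}$. Put
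$$S=\delta_1,\qquad\nabla_j=1-S^j,\qquad\nabla=\nabla_1,\qquad A=1-p=\sum_kp_k\nabla_k .$$
The function $j\mapsto\|\nabla_jg\|$ is even and subadditive on $\mathbb Z$. In particular, $\|\nabla_jg\|\le|j|\,\|\nabla g\|$.

Let $f_M$ be the sequence equal to $u$ on $[0,M)$ and to zero elsewhere. By the renewal equation, $Af_M$ equals $1$ at $0$ and vanishes at all other $k<M$. It is non-positive on $[M,\infty)$, and its entries sum to zero. Hence
$$\|Af_M\|=2,\qquad\|f_M\|\le2\Phi(M).\tag{2.5}$$

Finally, let $\mathcal D=\{1,2,4,\dots\}$. **Sums over $L$ always run over $\mathcal D$.**

## 3. Inverting $1-p$ on a frequency band

Fix a smooth even function $\chi$, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. For $R\ge1$, define $h_R$ by $\hat h_R(x)=\chi(Rx)$ on $[-\pi,\pi]$. Then $h_R(k)=R^{-1}h(k/R)$ for a fixed Schwartz function $h$. So there is an absolute constant $C_0\ge1$ with
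$$\|h_R\|\le C_0,\qquad\|\nabla h_R\|\le C_0/R,\qquad\sum_k|k|\,|h_R(k)|\le C_0R .$$

Let $\kappa=4C_0$. Put $\varphi_1=1$, and $\varphi_L=h_{\kappa L}$ for $L\in\mathcal D$ with $L\ge2$. Put $\psi_L=\varphi_L-\varphi_{2L}$. All these sequences have norm at most $2C_0$, and
$$1=\sum_{L<M}\psi_L+\varphi_M\qquad(M\in\mathcal D).\tag{3.1}$$

**Lemma 3.1.** Let $f\in l^1(\mathbb Z)$ and $L\in\mathcal D$.

(a) If $g=\varphi_Lf$ or $g=\psi_Lf$, then $\|\nabla_jg\|\le2\frac{j\wedge L}L\|g\|$ for $j\ge0$. If $L\ge2$, then also $\|\nabla_jg\|\le\frac j{2L}\|g\|$.

(b) If $g=\psi_Lf$, then $\|g\|\le C_1L\|\nabla g\|$, where $C_1=4\kappa C_0$.

*Proof.* (a) For $L\ge2$, the function $\hat g$ is supported in $|x|\le1/(\kappa L)$. Hence $g=h_{\kappa L/2}\,g$, and
$$\|\nabla g\|\le\frac{2C_0}{\kappa L}\|g\|=\frac{\|g\|}{2L}.$$
Both claims follow from this, subadditivity, and the trivial bound $\|\nabla_jg\|\le2\|g\|$.

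(b) Put $R=4\kappa L$. Since $\hat g$ vanishes on $|x|\le1/R$, we have $h_Rg=0$. Also $\sum_kh_R(k)=1$. Therefore $g=\sum_kh_R(k)\nabla_kg$, and $\|g\|\le C_0R\|\nabla g\|$. ∎

For $I\subset\{1,2,\dots\}$, write $p(I)=\sum_{k\in I}p_k$ and $A_I=\sum_{k\in I}p_k\nabla_k$.

**Lemma 3.2.** For every $I$ and every $g\in l^1(\mathbb Z)$,
$$\|A_Ig\|^2\le8\,p(I)\,\|g\|\,\|Ag\|.$$

*Proof.* We may assume $\lambda=p(I)>0$. Write $A_I=\lambda(1-\nu)$ with $\nu$ a probability measure. Let $t>0$, and let $(\pi_j)$ be the Poisson law with mean $\lambda t$, with $\pi_{-1}=0$. Then $e^{-tA_I}=\sum_j\pi_j\nu^j$, and
$$A_Ie^{-tA_I}=\lambda\sum_{j\ge0}(\pi_j-\pi_{j-1})\nu^j=\frac1t\sum_{j\ge0}\pi_j(\lambda t-j)\nu^j .$$
By Cauchy–Schwarz, this has norm at most $\sqrt{\lambda/t}$. Now $e^{-tA}=e^{-tA_I}e^{-tA_{I^c}}$, and the last factor is a probability measure. So $\|A_Ie^{-tA}\|\le\sqrt{\lambda/t}$.

Apply $A_I$ to the identity $g=e^{-tA}g+\int_0^te^{-sA}Ag\,ds$. This gives
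$$\|A_Ig\|\le\sqrt{\lambda/t}\,\|g\|+2\sqrt{\lambda t}\,\|Ag\|.$$
Taking the infimum over $t>0$ proves the lemma. ∎

**Proposition 3.3.** Assume (Ap). For $L\in\mathcal D$, $f\in l^1(\mathbb Z)$ and $g=\psi_Lf$,
$$\|g\|\le C\,\Lambda(L)\,\|Ag\|,\qquad\text{where}\quad\Lambda(L)=\frac{L\,m(L)}{(1+a(L))^2}$$
and $C$ depends only on $c_\#,N_\#$.

*Proof.* Suppose first that $L\le N_\#$. If $p_k\ge c_\#$, Lemma 3.2 with $I=\{k\}$ gives $\|\nabla_kg\|^2\le8c_\#^{-1}\|g\|\|Ag\|$. By (Ap), the integer $1$ is an integer combination of such $k\le N_\#$, with coefficients bounded in terms of $N_\#$. Subadditivity then gives $\|\nabla g\|^2\lesssim\|g\|\|Ag\|$. By Lemma 3.1(b), $\|g\|\lesssim\|Ag\|$. This suffices, because $1+a(L)\le2m(L)$ implies $\Lambda(L)\ge\frac14$.

Now let $L>N_\#$. Then $L\ge2$ and $a:=a(L)\ge c_\#$. Since $\nabla_k=\sum_{i=0}^{k-1}S^i\nabla$, we have
$$A_{[1,L]}\,g=a\nabla g-\sum_{k\le L}p_k\sum_{i=0}^{k-1}\nabla_i\nabla g .$$
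Lemma 3.1(a), applied to $\nabla g=\psi_L\nabla f$, gives $\|\nabla_i\nabla g\|\le\frac12\|\nabla g\|$ for $0\le i\le L$. Together with Lemma 3.1(b), this yields
$$\|A_{[1,L]}\,g\|\ge\frac a2\|\nabla g\|\ge\sigma\|g\|,\qquad\sigma:=\frac a{2C_1L}.$$
On the other hand, $A_{[1,L]}=A-A_{(L,\infty)}$. By Lemma 3.2,
$$\sigma\|g\|\le\|Ag\|+\sqrt{8z_L\|g\|\|Ag\|}\le\|Ag\|+\frac\sigma2\|g\|+\frac{4z_L}\sigma\|Ag\|.$$
Therefore
$$\|g\|\lesssim\Big(\frac La+\frac{L^2z_L}{a^2}\Big)\|Ag\|=\frac{L\,m(L)}{a^2}\|Ag\|.$$
Since $a\ge c_\#$, the claim follows. ∎

## 4. The upper bounds in Theorem C

The following estimate requires no assumption on the tail.

**Proposition 4.1.** Assume (Ap). For all $n\ge1$ and all real $N\ge1$,
$$b_1(n)\le C\left(\frac1N+\frac{m(n)}n\sum_{L\le N}\frac{m(L)}{(1+a(L))^2}\right),\qquad C=C(c_\#,N_\#).$$

*Proof.* Rounding down, we may assume $N\in\mathcal D$. Put $M=n+2$. By monotonicity of $b_1$ and (2.2),
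$$(n+1)\,b_1(n)\le\sum_{t=0}^nb_1(t)\le m(M)\sum_{k=-1}^n|u_{k+1}-u_k|\le m(M)\|\nabla f_M\|.$$
By (3.1), Lemma 3.1(a), Proposition 3.3 and (2.5),
$$\|\nabla f_M\|\le\sum_{L<N}\frac2L\|\psi_Lf_M\|+\frac2N\|\varphi_Nf_M\|\lesssim\sum_{L<N}\frac{\Lambda(L)}L+\frac{\Phi(M)}N .$$
It remains to note that $m(M)\le3m(n)$ and $m(M)\Phi(M)=M\le3n$. ∎

*Proof of Theorem C(i).* Since $\alpha<1$, regular variation gives $m(L)\lesssim L\rho(L)$ and $\sum_{L\le N}L\rho(L)\lesssim N\rho(N)$. So Proposition 4.1 gives
$$b_1(n)\lesssim\frac1N+N\rho(N)\rho(n)\qquad(N\ge1).\tag{4.1}$$
Write $N_*=N_\rho(n)$. If $N_*\ge2$, minimality of $N_*$ and monotonicity of $\rho$ give
$$1\le N_*^2\rho(N_*)\rho(n)\le4.\tag{4.2}$$
If $N_*=1$, the middle expression is at most $\rho(1)^2$. Taking $N=N_*$ in (4.1) therefore gives $b_1(n)\lesssim1/N_*$. Finally, $b_\ell(n)\le\min\{2,\ell\, b_1(n)\}$. ∎

*Proof of the first assertion of Theorem C(iii).* If $\mathbb EX=\infty$, then $a(L)\to\infty$. Since $N\rho(N)\to\infty$, the sum in Proposition 4.1 is $o(N\rho(N))$ as $N\to\infty$. Also $N_*\to\infty$, because $\rho(n)\to0$.

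Take $N=tN_*$ with $t\ge1$ fixed. By (4.2), $N\rho(N)\rho(n)\le4t/N_*$ for large $n$. Hence $\limsup_nN_*b_1(n)\le C/t$. Now let $t\to\infty$. ∎

## 5. Proof of Theorem A

In this section, constants depend only on $c_\#,N_\#,\theta,n_0$.

Condition (F) has two consequences. First, $1+a(L)\gtrsim m(L)$ for all $L$, so
$$\Lambda(L)\lesssim\Phi(L).\tag{5.1}$$
Second, for $n\ge n_0$ we have $m(2n)\le m(n)+nz_n\le(2-\theta)m(n)$. Define $\gamma\in(0,\frac12]$ by $2^{2\gamma}=2/(2-\theta)$. Then $\Phi(2n)\ge2^{2\gamma}\Phi(n)$ for $n\ge n_0$. Since $\Phi$ is non-decreasing,
$$\Phi(i)\lesssim(i/j)^{2\gamma}\Phi(j)\qquad(1\le i\le j).\tag{5.2}$$

### 5.1 Increments on a block

Put
$$T_\ell(r)=\sum_{r\le k<3r}|u_{k+\ell}-u_k|,\qquad G_M(i,j)=\sum_{L\le M}\frac{(i\wedge L)(j\wedge L)}{m(L)^2}.$$

**Lemma 5.1.** Let $r\in\mathcal D$, $1\le\ell\le6r$ and $M=16r$. Then
$$T_\ell(r)\lesssim\frac1M\sum_{j=1}^Mz_j\,G_M(\ell,j).$$

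*Proof.* Write $f=f_M$.

*Step 1: a bound for the convolution square.* Apply Proposition 3.3 twice, and use (5.1) and (2.5):
$$\|\psi_Lf^2\|\lesssim\Phi(L)^2\|\psi_L(Af)^2\|\lesssim\Phi(L)^2 .$$
Also $\|\varphi_Mf^2\|\lesssim\Phi(M)^2$ by (2.5). Thus (3.1) and Lemma 3.1(a) give
$$\|\nabla_i\nabla_jf^2\|\lesssim G_M(i,j)\qquad(i,j\ge1).\tag{5.3}$$

*Step 2: differentiation.* Regard sequences supported on $\{0,1,\dots\}$ as formal power series. Put $d=\nabla u$, $v_k=kd_k$ and $y_k=kz_k$. By (2.1), $dz=1$. Multiplication by the index is a derivation, so $vz+dy=0$. Hence
$$v=-d^2y .$$
The coefficients of index less than $M$ are unchanged if we replace $d$ by $\nabla f$, and $y$ by its restriction $\tilde y$ to $[0,M)$. Let $e_i=1+S+\dots+S^{i-1}$, so that $e_i\nabla=\nabla_i$. Then
$$e_iv=-(\nabla\tilde y)\,\nabla_if^2\qquad\text{on }[0,M).\tag{5.4}$$

Let $Y=X\wedge M$. For $k\ge0$ we have $\tilde y_k=\mathbb E[k\mathbf 1_{k<Y}]$. For $j\le Y$, the sequence $e_Y-e_j$ is the indicator of $[j,Y)$. It follows that $\tilde y=\mathbb E\sum_{j=1}^{Y-1}(e_Y-e_j)$, and so
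$$\nabla\tilde y=\mathbb E\sum_{j=1}^{Y-1}S^j\nabla_{Y-j}.$$
Consequently, for every $g\in l^1(\mathbb Z)$,
$$\|(\nabla\tilde y)g\|\le\mathbb E\sum_{j=1}^{Y-1}\|\nabla_jg\|=\sum_{j=1}^{M-1}z_j\|\nabla_jg\|.$$
Combine this with (5.3) and (5.4). Since $G_M(i,j)$ is non-decreasing in $i$, we get for $1\le i\le\ell$
$$\sum_{k<M}|(e_iv)_k|\lesssim\sum_{j=1}^Mz_jG_M(\ell,j).\tag{5.5}$$

*Step 3: summation by parts.* We have $(e_iv)_{k+i}=v_{k+1}+\dots+v_{k+i}$. Hence, for $k\ge r$,
$$u_{k+\ell}-u_k=\sum_{i=1}^\ell\frac{v_{k+i}}{k+i}=\frac{(e_\ell v)_{k+\ell}}{k+\ell}+\sum_{i=1}^{\ell-1}\frac{(e_iv)_{k+i}}{(k+i)(k+i+1)} .$$
Each weight on the right is largest at $k=r$, where the weights add up to $1/(r+1)$. For $k<3r$, all the indices are less than $9r<M$. Summing absolute values over $r\le k<3r$ and applying (5.5) proves the lemma. ∎

### 5.2 The bound on $V_\ell$

By (2.3), the terms of $V_\ell$ with $k<2\ell$ add up to at most $2U(3\ell)\le12\Phi(\ell)$. The remaining terms add up to at most $\sum_{r\in\mathcal D,\,r\ge\ell}T_\ell(r)$. Apply Lemma 5.1 and sum over $r$ first. Writing $J=\ell\vee j$, we obtain
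$$V_\ell\lesssim\Phi(\ell)+\sum_{j\ge1}z_jH_j,\qquad H_j=\sum_L\frac{(\ell\wedge L)(j\wedge L)}{m(L)^2\,(J\vee L)} .$$
We claim that
$$H_j\lesssim\Phi(\ell)\frac{m(\ell)^\gamma}{m(J)^{1+\gamma}}.\tag{5.6}$$

The terms with $L>J$ add up to at most $2\ell/m(J)^2=2\Phi(\ell)m(\ell)/m(J)^2$. This is within the bound (5.6), because $m(\ell)\le m(J)$.

For the other terms, note first that for every $L$,
$$\frac{\ell\wedge L}{m(L)}\le\Phi(\ell)\min\Big\{1,\frac{m(\ell)}{m(L)}\Big\}.\tag{5.7}$$
This follows by considering $L\le\ell$ and $L>\ell$ separately. For $L\le J$ we also have $m(J)/m(L)\le J/L$. So (5.7) and (5.2) give
$$\frac{\ell\wedge L}{m(L)}\le\Phi(\ell)\Big(\frac{m(\ell)}{m(J)}\Big)^\gamma\Big(\frac JL\Big)^\gamma,\qquad\frac{j\wedge L}{J\,m(L)}\le\frac{\Phi(L)}J\lesssim\frac1{m(J)}\Big(\frac LJ\Big)^{2\gamma}.$$
Multiplying these bounds and summing over $L\le J$ proves (5.6).

Finally, $z_j\le m(j)-m(j-1)$, where $m(0)=0$. Hence
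$$\sum_{j\ge1}\frac{z_j}{m(\ell\vee j)^{1+\gamma}}\le m(\ell)^{-\gamma}+\int_{m(\ell)}^\infty\frac{dt}{t^{1+\gamma}}\lesssim m(\ell)^{-\gamma}.$$
Therefore $V_\ell\lesssim\Phi(\ell)$.

### 5.3 The bound on $b_\ell(n)$

If $\ell\le n\le2$, then $b_\ell(n)\le\ell\, b_1(0)=2\ell z_1\lesssim\bar z(n)$, as required.

Let $n\ge3$. Choose $r\in\mathcal D$ with $3r\le n<6r$, and put $M=16r$. We use monotonicity of $b_\ell$, and split (2.2) into the ranges $k<r$ and $k\ge r$:
$$b_\ell(n)\le\frac1r\sum_{2r\le t<3r}b_\ell(t)\le z_rV_\ell+\frac{m(M)}rT_\ell(r).\tag{5.8}$$
For $j\le M$, (5.7) and (5.2) give
$$G_M(\ell,j)\le\Phi(\ell)\sum_{L\le M}\frac{j\wedge L}{m(L)}\lesssim\Phi(\ell)\Phi(j)\log\frac{eM}j .$$
Since $jz_j\le m(j)$, we also have
$$m(M)z_j\Phi(j)=jz_j+\frac{jz_j}{m(j)}\sum_{i=j}^{M-1}z_i\le jz_j+\sum_{i=j}^Mz_i .$$
Moreover, $\sum_{j=1}^i\log(eM/j)\le2i\log(eM/i)$ for $i\le M$. So Lemma 5.1 yields
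$$\frac{m(M)}rT_\ell(r)\lesssim\frac{\Phi(\ell)}{M^2}\sum_{j=1}^M\Big(jz_j+\sum_{i=j}^Mz_i\Big)\log\frac{eM}j\le3\,\Phi(\ell)\,\bar z(M).$$

By its definition, $k^2\bar z(k)$ is non-decreasing, and $z_k\le2\bar z(k)$. Hence $z_r\le72\,\bar z(n)$. Since $n\le M\le6n$, splitting the sum defining $\bar z(M)$ at $j=n$ gives $\bar z(M)\lesssim\bar z(n)+z_n\lesssim\bar z(n)$.

Substituting these bounds and $V_\ell\lesssim\Phi(\ell)$ into (5.8) gives $b_\ell(n)\lesssim\bar z(n)\Phi(\ell)$. Together with (2.4), this proves Theorem A. ∎

## 6. Proof of Corollary B

**(i)** Since $\alpha>0$ and $z\asymp\rho$, there is an integer $t\ge2$ such that $z_{\lfloor n/t\rfloor}\ge2z_n$ for all large $n$. For such $n$,
$$a(n)\ge\frac nt\big(z_{\lfloor n/t\rfloor}-z_n\big)\ge\frac{nz_n}t .$$
So (F) holds with $\theta=1/(1+t)$.

Fix $\alpha'\in(\alpha,2)$. Potter's bound $\rho(j)\lesssim(n/j)^{\alpha'}\rho(n)$, for $j\le n$, gives $\bar z(n)\lesssim\rho(n)$. Also $z_{2n}\asymp\rho(n)$. Theorem A now gives $b_\ell(n)\asymp\rho(n)\Phi(\ell)$. If $\alpha<1$, then $m(\ell)\asymp\ell\rho(\ell)$ by Karamata's theorem.

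**(ii)** In the argument above we may take any integer $t$ with $t^\delta\ge2C^2$, and $n_0=t$. Moreover,
$$\bar z(n)\le Cn^{-\alpha}\int_0^1x^{\delta-1}\log\frac ex\,dx,\qquad z_{2n}\ge\frac{n^{-\alpha}}{4C},\qquad m(\ell)\asymp\sum_{k=1}^\ell k^{-\alpha}.$$
All of these hold uniformly in $\alpha\in[\delta,2-\delta]$.

**(iii)** For $n\ge N_\#$ we have $a(n)\ge c_\#$, and so $m(n)\le a(n)+C\le(1+C/c_\#)a(n)$. Thus (F) holds. Also $\bar z(n)\le2C/n$ and $\Phi(\ell)\le\ell$. Theorem A gives $V_1<\infty$ and $b_\ell(n)\lesssim\ell/n$.

For optimality, fix $n$ and take $z_k=(C\wedge1)/(k\vee2n)$ for $k\ge1$. This chain is null recurrent, and it has $p_1\ge\frac12$ and $m(n)\le2$. By (2.4), $b_\ell(n)\ge(C\wedge1)\ell/(4n)$ for all $\ell\le n$.

**(iv)** As shown in (i), condition (F) holds, so $0<V_\ell<\infty$. Fatou's lemma applied to (2.2) gives $\liminf_nb_\ell(n)/z_n\ge V_\ell$.

For the upper limit, we first show that
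$$\frac{m(r)}rT_\ell(r)=o(z_r)\qquad\text{as }r\to\infty\text{ in }\mathcal D.\tag{6.1}$$
If the index of $z$ is greater than $-1$, then $m(r)/r\asymp z_r$. Also $T_\ell(r)\to0$, because $V_\ell<\infty$. This gives (6.1).

If the index is $-1$, then $m$ is slowly varying and tends to infinity. Lemma 5.1 and the inequality $j\wedge L\le\sqrt{jL}$ give, with $M=16r$,
$$T_\ell(r)\lesssim\frac\ell M\sum_{j=1}^M\sqrt j\,z_j\sum_{L\le M}\frac{\sqrt L}{m(L)^2}\lesssim\frac{\ell\,rz_r}{m(r)^2}.$$
Again (6.1) follows.

Now fix $\delta\in(0,\frac12)$. Average (2.2) over the times in $[(1-\delta)n,n]$, and split the sum at $k=\delta n$. This gives
$$b_\ell(n)\le V_\ell\,z_{\lfloor(1-2\delta)n\rfloor}+\frac{m(n)}{\delta n}\sum_{\delta n\le k\le n}|u_{k+\ell}-u_k| .$$
The last sum is covered by $O_\delta(1)$ blocks $[r,3r)$ with $r\in\mathcal D$ and $r\asymp_\delta n$. By (6.1), the second term is $o(z_n)$. Divide by $z_n$, let $n\to\infty$, and then let $\delta\to0$. ∎

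## 7. The lower bounds in Theorem C

The examples have three kinds of excursion: short ones, excursions of length exactly $N$, and excursions longer than $2n$. The starting time of the first very long excursion has a law that oscillates with period close to $N$. The state at time $n$ records this starting time, so it detects a shift by $\ell$ with probability of order $\ell/N$.

**Lemma 7.1.** Let $1\le K<N\le n$ be integers. Suppose that the only mass of $p$ in $(K,2n]$ is $\varepsilon=p_N$. Put $q=z_{2n}$, and assume $0<q\le\varepsilon$ and $\varepsilon N\ge K$. Then for $1\le\ell\le N/2$,
$$b_\ell(n)\ge\frac{2\ell}N\Big(1+\frac{4\pi^2K^2}{\varepsilon qN^2}\Big)^{-1}-4\exp\Big(-\frac{qn}{8\varepsilon N}\Big).$$

*Proof.* Let $\nu$ be the restriction of $p$ to $[1,N]$. It has mass $1-q$, so $w=q\sum_{j\ge0}\nu^j$ is a probability measure. Moreover, $w_k=qu_k$ for $k\le2n$. Every factor $z_{n-k}$ in (2.2) is at least $q$. Therefore
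$$b_\ell(n)\ge\sum_{k\le n}|w_{k+\ell}-w_k|\ge\|\nabla_\ell w\|-2\sum_{k>n}w_k.\tag{7.1}$$

Put $a=a(K)$, so that $a\le K\le\varepsilon N$. Choose
$$x=\frac{2\pi}{N+a/\varepsilon}\in\Big[\frac\pi N,\frac{2\pi}N\Big].$$
Then $e^{iNx}=e^{-iax/\varepsilon}$, and so
$$1-\hat\nu(x)=q+\sum_{k\le K}p_k(1-e^{ikx})+\varepsilon(1-e^{-iax/\varepsilon}).$$
The linear terms in the two expansions are $-iax$ and $+iax$, and they cancel. Using $|e^{it}-1-it|\le t^2/2$, we get
$$|1-\hat\nu(x)|\le q+\frac{K^2x^2}2+\frac{a^2x^2}{2\varepsilon}\le q+\frac{4\pi^2K^2}{\varepsilon N^2}.$$
Since $\ell x\le\pi$, we have $|1-e^{i\ell x}|\ge2\ell x/\pi\ge2\ell/N$. The $l^1$ norm dominates the Fourier transform, so
$$\|\nabla_\ell w\|\ge\frac{q\,|1-e^{i\ell x}|}{|1-\hat\nu(x)|}\ge\frac{2\ell}N\Big(1+\frac{4\pi^2K^2}{\varepsilon qN^2}\Big)^{-1}.$$

It remains to bound the tail of $w$. Put $\lambda=q/(8\varepsilon N)$, so that $\lambda N\le1$. We have $\sum_kk\nu_k\le2\varepsilon N$, and $e^t\le1+2t$ on $[0,1]$. Hence
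$$\sum_k\nu_ke^{\lambda k}\le1-q+4\lambda\varepsilon N=1-\frac q2 .$$
It follows that $\sum_kw_ke^{\lambda k}\le2$, and so $\sum_{k>n}w_k\le2e^{-\lambda n}$. Substituting into (7.1) finishes the proof. ∎

**Lemma 7.2.** Let $\rho$ be as in Theorem C. There is $c=c(\rho)>0$ such that for every integer $K\ge1$ the following holds for all sufficiently large $n$.

We have $N_\rho(n)\le2/\rho(2n)$. Every integer $N\in[N_\rho(n),\,2/\rho(2n)]$ satisfies $K<N\le n$ and $\rho(N)\le\frac12$. For each such $N$, every law $p$ with
$$z_k=\rho(N)\quad(K\le k<N),\qquad z_k=\rho(2n)\quad(N\le k\le2n)\tag{7.2}$$
satisfies
$$b_\ell(n)\ge\frac{c\,\ell}{K^2N}\qquad(1\le\ell\le N/2).$$

*Proof.* Write $q=\rho(2n)$ and $N_*=N_\rho(n)$. As $n\to\infty$, we have $N_*\to\infty$. By (4.2), $N_*q\le4/(N_*\rho(N_*))\to0$. Also $2/q=n^{\alpha+o(1)}\le n$ for large $n$. This proves the assertions about $N$.

The following limits are uniform over $N\in[N_*,2/q]$. Under (7.2), the only mass of $p$ in $(K,2n]$ is $\varepsilon=p_N=\rho(N)-q$. We have
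$$\rho(N)/q\ge N\rho(N)/2\to\infty .$$
So for large $n$ we have $\varepsilon\ge\rho(N)/2\ge q$ and $\varepsilon N\ge K$. Thus Lemma 7.1 applies.

By Potter's bounds and (4.2),
$$\varepsilon qN^2\gtrsim N_*^2\rho(N_*)\rho(n)\ge1,$$
with a constant depending only on $\rho$. Hence the first term in Lemma 7.1 is at least $2c\ell/(K^2N)$, for some $c=c(\rho)>0$.

Finally, $N\le n^{\alpha+o(1)}$ implies $\varepsilon N\le N\rho(N)\le n^{\alpha(1-\alpha)+o(1)}$. Since $qn=n^{1-\alpha+o(1)}$, we get
$$\frac{qn}{\varepsilon N}\ge n^{(1-\alpha)^2+o(1)}.$$
So the exponential term in Lemma 7.1 is $o(1/n)$. As $N\le n$, it is at most $c\ell/(K^2N)$ for large $n$. ∎

*Proof of Theorem C(ii).* Let $n$ be large, and put $q=\rho(2n)$. In both cases below we set $z_k=\rho(k)$ for $k>2n$. This makes the chain null recurrent.

If $\ell\le1/q$, define $z_1,\dots,z_{2n}$ by (7.2), with $K=1$ and $N=\max\{N_\rho(n),2\ell\}$. Then $z\le\rho$ and $p_1=1-\rho(N)\ge\frac12$. Lemma 7.2 gives $b_\ell(n)\ge c\min\{\ell/N_\rho(n),\frac12\}$.

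If $1/q<\ell\le n$, set $z_k=q$ for $1\le k\le2n$. Again $z\le\rho$ and $p_1\ge\frac12$. By (2.4), $b_\ell(n)\ge q\ell/(1+q\ell)\ge\frac12$. ∎

*Proof of the second assertion of Theorem C(iii).* Put $K_1=1$. Given $K_i$, choose $n_i$ so large that Lemma 7.2 applies with $K=K_i$ and $n=n_i$, and so that $\eta_{n_i}\le c/K_i^2$. Put $N_i=N_\rho(n_i)$ and $K_{i+1}=2n_i+1$. Define $z_0=1$ and
$$z_k=\rho(N_i)\quad(K_i\le k<N_i),\qquad z_k=\rho(2n_i)\quad(N_i\le k\le2n_i).$$

This sequence is non-increasing and tends to $0$, so it is the tail of a probability law $p$. We have $z_k\le\rho(k)$ for $k\ge1$, and $p_1\ge\frac12$. The mean is infinite, because $m(N_i)\ge N_i\rho(N_i)\to\infty$. By Lemma 7.2,
$$b_1(n_i)\ge\frac c{K_i^2N_i}\ge\frac{\eta_{n_i}}{N_\rho(n_i)}\qquad\text{for every }i.\qquad∎$$

Since $P\delta_0-\delta_0=z_1(\delta_1-\delta_0)$, the same lower bound holds for $\|P^n\delta_1-P^n\delta_0\|_{\rm TV}$. So the slow rate already occurs between two fixed starting states.

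## 8. Harris chains

Let $Q$ be the transition operator of a Harris chain in the sense of [CK, §3.2]. This means that some set is visited infinitely often almost surely from every starting point, and that on this set the kernel dominates a positive multiple of a probability measure $\beta$. Let $\tau\ge1$ be the first regeneration time of the Nummelin split chain. Let $p$ be the law of $\tau$ when the initial law is $\beta$.

**Corollary 8.1.** Suppose that $p$ satisfies (Ap), and let $\rho$ be as in Theorem C. Let $\mu,\mu'$ be any initial laws, and write $\mathbb E_{\mu+\mu'}=\mathbb E_\mu+\mathbb E_{\mu'}$.

(a) If $z\asymp\rho$ and $\alpha\in(0,1)$, then
$$\|Q^n\mu-Q^n\mu'\|_{\rm TV}\lesssim\rho(n)\,\mathbb E_{\mu+\mu'}\big[1/\rho(\tau\wedge n)\big].$$

(b) If only $z\le\rho$, then
$$\|Q^n\mu-Q^n\mu'\|_{\rm TV}\lesssim\mathbb E_{\mu+\mu'}\big[\min\{1,\tau/N_\rho(n)\}\big].$$

*Proof.* By [CK, Lemma 3.6], there is a Markov kernel $\Pi$ from the states of the renewal chain to the state space of $Q$, independent of $\mu$, such that
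$$Q^n\mu=\sum_{t=1}^n\mathbb P_\mu(\tau=t)\,\Pi P^{n-t}\delta_0+R_n .$$
Here $R_n$ is a positive measure of mass $\mathbb P_\mu(\tau>n)$. Therefore
$$\|Q^n\mu-\Pi P^n\delta_0\|_{\rm TV}\le\mathbb E_\mu\big[b_\tau(n-\tau);\,\tau\le n/2\big]+2\,\mathbb P_\mu(\tau>n/2).$$

Let $t\le n/2$. In case (a), Corollary B(i) gives $b_t(n-t)\lesssim\rho(n)/\rho(t)$. In case (b), applying (4.1) at time $n-t$ with $N=N_\rho(n)$ gives $b_t(n-t)\lesssim\min\{1,t/N_\rho(n)\}$.

For $t>n/2$, both $\rho(n)/\rho(t\wedge n)$ and $\min\{1,t/N_\rho(n)\}$ are bounded below by a positive constant. The second bound uses $N_\rho(n)\lesssim n$, which follows from Lemma 7.2. Adding the resulting estimates for $\mu$ and $\mu'$ completes the proof. ∎
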